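\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dd}{\mathrm{D}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\DN}{\mathrm{DN}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Mp}{\mathcal{M}_{\mathrm{perv}}}
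\newcommand{\ecal}{\mathcal{E}}
\newcommand{\pcal}{\mathcal{P}}

\title{A short proof of the comparison of relative Artin motives.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tubach proved that the Nori realisation identifies the categories of Artin motives inside Voevodsky motives and inside Nori motives, over any base of finite type over a field of characteristic zero. We give a short proof. To compute a mapping spectrum, we build its source out of étale schemes and its target out of projective schemes with smooth total space. This leaves only the endomorphisms of the unit object over a smooth variety. The Artin truncation functor, on which the original proof rests, is not used, and its compatibility with the realisation becomes a corollary.
\end{abstract}
\tableofcontents

\subsection{Introduction.}
Fix a field $k$ of characteristic zero. Over $k$, Artin motives are governed by the representations of the absolute Galois group with finite image, both in Voevodsky's theory (see Orgogozo \cite{Org04}) and in Nori's (see Ayoub and Barbieri-Viale \cite[Section 4]{ABV15}). Over a base of positive dimension they are glued from such representations along a stratification, and one has to show that the two theories glue them in the same way. This was done by Tubach in \cite{Tub24}. In this note we prove his theorem by a more direct route.

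All schemes are of finite type over $k$ unless otherwise stated, and they need not be separated or reduced. For a scheme $X$ we write $\DM(X)$ for the $\infty$-category of étale motives with rational coefficients (\cite{Ayo14}, \cite{CD19}). We write $\DN(X)$ for the ind-completion of the bounded derived $\infty$-category of $\Mp(X)$, the category of perverse Nori motives of Ivorra and Morel \cite{IM24}. Both theories have the six operations; for $\DN$ this is the work of Ivorra and Morel, Terenzi \cite{Ter26} and Tubach \cite{Tub25}. The main theorem of \cite{Tub25} provides a $\Q$-linear symmetric monoidal functor
\[\rho\colon \DM(X)\to\DN(X),\]
natural for pullbacks, which preserves colimits and compact objects and commutes with the six operations on compact objects. Besides pullbacks, we need this commutation only for the left adjoint $e_!$ of $e^*$ with $e$ étale, and for the right adjoint $p_*$ of $p^*$ with $p$ proper.

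\begin{defi}
Let $\Dd$ be $\DM$ or $\DN$. A full subcategory of $\Dd(X)$ is \emph{localising} if it is closed under shifts and small colimits.
\begin{enumerate}
\item The category $\Dd^0(X)$ of \emph{Artin motives} is the smallest localising subcategory containing $f_*\Q_Y$ for every finite morphism $f\colon Y\to X$.
\item The category $\Dd^\coh(X)$ of \emph{cohomological motives} is the smallest localising subcategory containing $f_*\Q_Y$ for every proper morphism $f\colon Y\to X$.
\end{enumerate}
\end{defi}

The second assertion below is the main theorem of \cite{Tub24} (Theorem 0.4.4 there).

\begin{thm}[Theorem \ref{main}]
Let $X$ be a scheme of finite type over $k$. For all $A\in\DM^0(X)$ and $M\in\DM^\coh(X)$, the map of spectra
\[\map_{\DM(X)}(A,M)\to\map_{\DN(X)}(\rho A,\rho M)\]
is an equivalence. Moreover, $\rho$ restricts to an equivalence $\DM^0(X)\simeq\DN^0(X)$.
\end{thm}

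The proof uses different generators for the two variables. For $A$ we take $e_!\Q_U$ with $e\colon U\to X$ étale. For $M$ we take $p_*\Q_P$ with $p\colon P\to X$ projective and $P$ smooth over $k$. Maps from the first to the second are endomorphisms of the unit object over $U\times_XP$. This scheme is smooth over $k$, however singular $X$ may be, and over a smooth connected variety the endomorphism spectrum of the unit is $\Q$ in both theories.

The only earlier proof we know is Tubach's; Ruimy and Tubach extend his result to integral coefficients in \cite[Section 5.3]{RT24}. That proof is an induction on the base. It meets the functor $i^!$ of a closed immersion, which does not preserve Artin motives. To return to Artin motives it uses the stability of cohomological motives under $i^!$, and then a truncation functor $\omega^0$ compatible with $\rho$. On Nori motives this functor is first described over fields through Morel's weight truncations \cite{Mor08}, and then constructed over a base by Vaish's punctual gluing \cite{Vai20}. We need none of these steps. Nor do we need the comparison over a field as a separate case, or the spreading out of Artin motives from generic points. Resolution of singularities and the weights of Nori motives enter both proofs.

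The ingredients of our argument are known, and our contribution is the observation that together they suffice. Proposition \ref{unit} is a special case of \cite[Proposition 0.4.1]{Tub24}, which is also proved there with weights. The base change computation appears for two finite étale morphisms in \cite[Corollary 0.4.2]{Tub24}. The two families of generators, and the idea of testing a cohomological motive against étale schemes, come from the study of $\omega^0$ by Ayoub and Zucker \cite[Section 2]{AZ12} and Pepin Lehalleur \cite[Sections 1 and 3]{PL19}. We prove all of these statements in the form we need. We do not revisit the applications to dualisable objects and motivic Galois groups given in \cite{Tub24}.

\subsection{The unit object over a smooth variety.}
Apart from the formalism of operations, we quote three facts about motives. In each of them $S$ is a smooth, connected and quasi-projective $k$-scheme of dimension $d$.
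\begin{enumerate}
\item[(a)] \emph{Motivic cohomology in weight zero.} The group $\Hom_{\DM(S)}(\Q_S,\Q_S[n])$ is $\Q$ for $n=0$, and vanishes for $n\neq0$. See \cite[Corollary 14.2.14 and Theorem 16.2.18]{CD19} or \cite[Appendix B]{PL19}.
\item[(b)] \emph{Realisation and weights} (\cite[Sections 2 and 6]{IM24}). Suppose that $k\subset\C$. The Betti realisation from $\Mp(S)$ to perverse sheaves of $\Q$-vector spaces on $S(\C)$ is exact and faithful. Objects of $\Mp(S)$ carry a functorial finite weight filtration $W_\bullet$, for which all morphisms are strict. The pure objects of a given weight form a semisimple abelian subcategory. The object $\Q_S[d]$ lies in $\Mp(S)$ and is pure of weight $d$.
\item[(c)] \emph{Change of ground field} (the continuity of Nori motives, \cite{Tub25}). The category $\DN(S)$ depends only on the scheme $S$, and not on $k$. If $S=S_0\times_{k_0}k$ for a finitely generated subfield $k_0\subset k$, then $\Dd^b(\Mp(S))$ is the filtered colimit of the categories $\Dd^b(\Mp(S_0\times_{k_0}k'))$, taken over the finitely generated fields $k'$ with $k_0\subset k'\subset k$.
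\end{enumerate}

\begin{prop}\label{unit}
For every smooth quasi-projective $k$-scheme $S$, the map
\[\map_{\DM(S)}(\Q_S,\Q_S)\to\map_{\DN(S)}(\Q_S,\Q_S)\]
induced by $\rho$ is an equivalence.
\end{prop}
\begin{proof}
Both sides turn finite disjoint unions into products, so we may take $S$ connected, of dimension $d$. On $\pi_0$ the map is a homomorphism of $\Q$-algebras. By (a), it is therefore enough to show that
\[H^n:=\Hom_{\DN(S)}(\Q_S,\Q_S[n])\]
is $\Q$ for $n=0$ and vanishes otherwise. By (c) we may replace $k$ by its algebraic closure in $\mathcal{O}(S)$, which makes $S$ geometrically connected. By (c) again we may then suppose $k$ finitely generated, and embed it in $\C$.

Put $L=\Q_S[d]$, so that $H^n=\Ext^n_{\Mp(S)}(L,L)$. This vanishes for $n<0$. The $\Q$-algebra $H^0$ embeds in the endomorphism algebra of the constant sheaf on the connected space $S(\C)$, hence $H^0=\Q$. For $n>0$, represent a class in $H^n$ by a Yoneda extension
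\[E=(0\to L\to E_1\to\dots\to E_n\to L\to 0).\]
The functors $W_d$ and $\Gr^W_d$ are exact by strictness, and $L$ is pure of weight $d$. We thus have morphisms of extensions
\[E\longleftarrow W_dE\longrightarrow\Gr^W_dE\]
which are the identity on both copies of $L$, so the three extensions have the same class. The last one lies in a semisimple category, so this class is zero.
\end{proof}

\subsection{Two families of generators.}
This section takes place entirely in $\DM(X)$. For a separated morphism $f\colon Y\to X$ put $[Y]=f_!\Q_Y$; this is $f_*\Q_Y$ when $f$ is proper. If $Z\subset Y$ is a closed subscheme, applying $f_!$ to the localisation sequence of $\Q_Y$ gives a cofibre sequence
\[[Y\setminus Z]\to[Y]\to[Z].\]
In particular $[Y]\simeq[Y_{\mathrm{red}}]$, because $[\emptyset]=0$. We call a morphism projective if it is proper and admits a relatively ample line bundle.

\begin{defi}\label{gens}
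We consider two thick subcategories of $\DM(X)$.
\begin{enumerate}
\item The category $\ecal$ is generated by the $[U]$, where $U\to X$ is étale and the scheme $U$ is quasi-affine.
\item The category $\pcal$ is generated by the $[P]$, where $P\to X$ is projective and $P$ is smooth over $k$.
\end{enumerate}
\end{defi}

\begin{lem}\label{generation}
If $Y$ is finite over $X$, then $[Y]\in\ecal$. If $Y$ is proper over $X$, then $[Y]\in\pcal$.
\end{lem}
\begin{proof}
Let $Y$ be finite over $X$. We use Noetherian induction on $Y$, and may suppose $Y$ reduced and nonempty. Let $\eta$ be a generic point of $Y$, with image $x\in X$. The local ring $\mathcal{O}_{Y,\eta}$ is a finite field extension of $\kappa(x)$, which is separable since the characteristic is zero. Hence $Y\to X$ is unramified at $\eta$. By the local structure of unramified morphisms \cite[IV, 18.4.7]{EGA}, some open neighbourhood $V$ of $\eta$ is, as an $X$-scheme, a closed subscheme of an étale $X$-scheme $U$. Shrinking $U$ and $V$ around $\eta$, we may suppose $U$ affine. Consider the cofibre sequences
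\[[U\setminus V]\to[U]\to[V]\qquad\text{and}\qquad[V]\to[Y]\to[Y\setminus V].\]
The first shows that $[V]\in\ecal$. The second and the induction hypothesis then give $[Y]\in\ecal$.

Now let $Y$ be proper over $X$. We use induction on $\dim Y$, and may again suppose $Y$ reduced and nonempty. By Chow's lemma \cite[II, 5.6.1]{EGA}, each irreducible component of $Y$ receives a birational morphism from an integral scheme projective over $X$. By resolution of singularities \cite{Hir64}, that integral scheme has a birational blow-up which is smooth over $k$ (see \cite[Theorem 1.1]{Tem08} for a statement without separatedness hypothesis). Let $P$ be the disjoint union of these blow-ups. It is projective over $X$ and smooth over $k$, and $P\to Y$ identifies a dense open subscheme $V$ of $P$ with a dense open subscheme of $Y$. Consider the cofibre sequences
\[[V]\to[P]\to[P\setminus V]\qquad\text{and}\qquad[V]\to[Y]\to[Y\setminus V].\]
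The schemes $P\setminus V$ and $Y\setminus V$ are proper over $X$, of dimension less than $\dim V=\dim Y$, so the induction hypothesis applies to them. The first sequence gives $[V]\in\pcal$, and the second gives $[Y]\in\pcal$.
\end{proof}

\begin{rem}
Conversely, a separated étale $X$-scheme $U$ is open in a finite $X$-scheme $Y$ by Zariski's main theorem, and $[U]$ is the fibre of $[Y]\to[Y\setminus U]$. So these $[U]$ also generate $\DM^0(X)$, and their realisations generate $\DN^0(X)$. It makes no difference whether Artin motives are defined with finite or with étale morphisms.
\end{rem}

\subsection{The comparison of Artin motives.}

\begin{thm}\label{main}
Let $X$ be a scheme of finite type over $k$. For all $A\in\DM^0(X)$ and $M\in\DM^\coh(X)$, the map of spectra
\[\rho_{A,M}\colon\map_{\DM(X)}(A,M)\to\map_{\DN(X)}(\rho A,\rho M)\]
is an equivalence. Moreover, $\rho$ restricts to an equivalence $\DM^0(X)\simeq\DN^0(X)$.
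\end{thm}
\begin{proof}
Let $e\colon U\to X$ and $p\colon P\to X$ be as in Definition \ref{gens}. Put $S=U\times_XP$, with projection $q\colon S\to U$. The scheme $S$ is étale over $P$, hence smooth over $k$. It is projective over the quasi-affine scheme $U$, hence quasi-projective over $k$. For $\Dd=\DM$ or $\DN$, adjunction and proper base change give
\begin{align*}
\map_{\Dd(X)}(e_!\Q_U,p_*\Q_P)&\simeq\map_{\Dd(U)}(\Q_U,e^*p_*\Q_P)\\
&\simeq\map_{\Dd(U)}(\Q_U,q_*\Q_S)\simeq\map_{\Dd(S)}(\Q_S,\Q_S).
\end{align*}
These equivalences are compatible with $\rho$, because the isomorphisms that commute $\rho$ with $e_!$, $p_*$ and $q_*$ are deduced by adjunction from those that commute it with pullbacks. By Proposition \ref{unit}, the map $\rho_{[U],[P]}$ is an equivalence.

Fix $U$. The object $[U]$ is compact, being the motive of a smooth $X$-scheme of finite type, and $\rho$ preserves compact objects and colimits. So the objects $M$ for which $\rho_{[U],M}$ is an equivalence form a localising subcategory of $\DM(X)$. It contains $\pcal$, hence it contains $\DM^\coh(X)$ by Lemma \ref{generation}.

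Now fix $M\in\DM^\coh(X)$. As $\rho$ preserves colimits, the objects $A$ for which $\rho_{A,M}$ is an equivalence form a localising subcategory. We have just shown that it contains $\ecal$, hence it contains $\DM^0(X)$ by Lemma \ref{generation}. This proves the first assertion.

Finite morphisms are proper, so $\rho$ is fully faithful on $\DM^0(X)$. Since it also preserves colimits, its essential image is the localising subcategory generated by the objects $\rho(f_*\Q_Y)\simeq f_*\Q_Y$ with $f$ finite. This is $\DN^0(X)$.
\end{proof}

\subsection{Artin truncation.}
We end by deducing the compatibility of $\rho$ with Artin truncation. For $\Dd=\DM$ or $\DN$, the inclusion $\Dd^0(X)\subset\Dd^\coh(X)$ is a colimit preserving functor between presentable $\infty$-categories. Following \cite{AZ12}, we call its right adjoint $\omega^0$. For compact objects the next statement is contained in \cite[Proposition 0.4.3]{Tub24}, where it is a step towards the comparison theorem.

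\begin{cor}
For every $M\in\DM^\coh(X)$, the canonical map $\rho\,\omega^0M\to\omega^0\rho M$ is an equivalence.
\end{cor}
\begin{proof}
Let $A\in\DM^0(X)$. By Theorem \ref{main}, the map
\[\map_{\DN(X)}(\rho A,\rho\,\omega^0M)\to\map_{\DN(X)}(\rho A,\rho M)\]
is identified with $\map_{\DM(X)}(A,\omega^0M)\to\map_{\DM(X)}(A,M)$, which is an equivalence by adjunction. Every object of $\DN^0(X)$ is of the form $\rho A$. Therefore $\rho\,\omega^0M\to\rho M$ has the universal property of $\omega^0\rho M\to\rho M$.
\end{proof}

\end{document}
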